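\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\col}{\colon}
\newcommand{\trop}{\mathrm{trop}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
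\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\red}{red}

\title[Resolving the universal Abel map]{The resolution of the universal Abel map via Zariski's main theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Pacini resolved the universal Abel map by showing that the normalized closure of the Abel section in Esteves' compactified Jacobian is the modification of $\ol{\M}_{g,n+1}$ given by an explicit subdivision of $M^\trop_{g,n+1}$. We give a short proof of their theorem, for every degree and every polarization. The subdivision is obtained by minimizing a piecewise linear function. A computation in one-parameter smoothings then shows that the fibers of both projections from the closure of the graph of the Abel section have their components inside tori. These fibers are complete, hence finite, and Zariski's main theorem concludes the proof.
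\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}
Let $\A=(a_0,\dots,a_n,m)$ be a sequence of integers and set $d=\sum a_i+m(2g-2)$. To a smooth pointed curve $(X,p_0,\dots,p_n)$ of genus $g$ one attaches the degree-$d$ invertible sheaf $\omega_X^m(\sum a_ip_i)$. When the curve becomes nodal this sheaf has a limit in a compactified Jacobian, but the limit depends on the smoothing. Thus, for a universal polarization $\mu$ of degree $d$, the \emph{Abel section} and the \emph{universal Abel map}
\[
\ol{\M}_{g,n+1}\dashrightarrow\ol{\J}_{\mu,g,n+1}
\qquad\text{and}\qquad
\alpha_{\A,\mu}\col\ol{\M}_{g,n+1}\dashrightarrow\ol{\J}_{\mu,g}
\]
are only rational maps. The targets are the universal versions, over $\ol{\M}_{g,n+1}$ and $\ol{\M}_{g,1}$, of Esteves' compactified Jacobian \cite{Es,Me,KP}.

Holmes \cite{H} and Marcus and Wise \cite{MW} extended the Abel section over non-proper modifications of $\ol{\M}_{g,n+1}$, in order to study the double ramification cycle. Abreu and Pacini \cite{AP} found a proper modification, indexed by acyclic flows on graphs, and identified it with the normalized closure of the section. Their proof builds the limit sheaf over the whole modification, and most of the work goes into controlling intersections of symbolic powers in toric rings. The modification was later given a modular description in logarithmic geometry \cite{HMPPS,Mo}, which led to a formula for the logarithmic double ramification cycle.

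The point of this paper is that one need not build the limit sheaf in families, or even know it exactly. It is enough to know its pullback to the normalization of the curve, along one arc at a time. The missing gluing data vary in a torus, and a torus contains no complete curve.

\subsection{The results}
We work over an algebraically closed field $k$ of any characteristic. We prove the following two statements, which are \cite[Theorems 3.13 and 6.7]{AP}. The complex $M^\trop_{\A,\mu}$ is described by explicit inequalities in Section \ref{sec:trop}, and it is the one defined in \cite{AP}.

\begin{Thm*}[\ref{thm:trop}]
The complex $M^\trop_{\A,\mu}$ is a subdivision of $M^\trop_{g,n+1}$, and the tropical Abel map $M^\trop_{\A,\mu}\to J^\trop_{\mu,g}$ is a morphism of generalized cone complexes.
\end{Thm*}

\begin{Thm*}[\ref{thm:global}]
Let $\beta_{\A,\mu}\col\ol{\M}_{\A,\mu}\to\ol{\M}_{g,n+1}$ be the modification given by this subdivision. Then $\ol{\M}_{\A,\mu}$ is the normalized closure of the Abel section in $\ol{\J}_{\mu,g,n+1}$. In particular, $\alpha_{\A,\mu}\circ\beta_{\A,\mu}$ extends to a morphism $\ol{\M}_{\A,\mu}\to\ol{\J}_{\mu,g}$.
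\end{Thm*}

Here is the argument. Near a nodal curve $X$, the cones of the subdivision are indexed by certain integer functions $\nu$ on the oriented edges of the dual graph. Each $\nu$ determines a torus orbit $O_\nu$ in the toric modification and a torus orbit $P_\nu$ in the compactified Jacobian of $X$. Let $G$ be the closure of the graph of the Abel section over the modification. By following arcs we show that the fiber of $G$ over $[X]$ lies in
\[
\bigcup\nolimits_\nu\, O_\nu\times P_\nu .
\]
Since the orbits are affine, this forces both projections from $G$ to be finite. The first is then an isomorphism, and the second is the normalization of its image.

Apart from standard facts on toric varieties and nodal curves, we use only the properness of Esteves' Jacobian and the forgetful morphism $\ol{\J}_{\mu,g,n+1}\to\ol{\J}_{\mu,g}$, which is part of the definition of $\alpha_{\A,\mu}$. No result proved in \cite{AP} is used, and the existence and uniqueness of tropical quasistable representatives are proved directly.

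Section \ref{sec:graphs} contains the combinatorics and Section \ref{sec:trop} the subdivision. The resolution is proved in Section \ref{sec:res}. Section \ref{sec:comparison} compares the proof with earlier ones and records what we have borrowed.

\section{Divisors and twists on graphs}\label{sec:graphs}

\subsection{Graphs}
Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges, with vertex set $V$ and edge set $E$. Each edge has two orientations. An oriented edge $a$ goes from $a^-$ to $a^+$, and $\bar a$ is its reverse. Functions on $E$ are also viewed as functions on oriented edges. We say that $a$ \emph{enters} $W\subset V$, and write $a\to W$, if $a^+\in W$ and $a^-\notin W$. The number of such $a$ is $\delta_W$. For $h\in\R^V$ we set
\[
h(W)=\sum_{v\in W}h(v),\qquad \nabla h(a)=h(a^+)-h(a^-).
\]

Fix a vertex $v_0$, a \emph{polarization} $\mu\in\R^V$ and a \emph{divisor} $D_0\in\Z^V$, with $\mu(V)=D_0(V)=d$. A divisor $D$ of degree $d$ is \emph{quasistable} if
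\begin{equation}\label{eq:qs}
D(W)-\mu(W)+\delta_W/2\ge0
\end{equation}
for all $W\subset V$, with strict inequality when $v_0\in W\ne V$.

A \emph{specialization} $\iota\col\Gamma\to\Gamma'$ is a contraction of edges followed by an isomorphism. Divisors and polarizations are pushed forward by summing over the fibers of $\iota$. This preserves quasistability, because \eqref{eq:qs} for $W'$ is \eqref{eq:qs} for $\iota^{-1}(W')$.

\subsection{Quasistability for twists}

\begin{Def}
A \emph{twist} is an integer function $\nu$ on the oriented edges such that $\nu(a)+\nu(\bar a)\in\{0,-1\}$ for all $a$. We let $\E_\nu\subset E$ be the set of edges where this sum is $-1$, and we put
\[
b_\nu(W)=D_0(W)-\mu(W)+\sum_{a\to W}\left(\nu(a)+\tfrac12\right).
\]
The twist is \emph{quasistable} if $b_\nu(W)\ge0$ for all $W\subset V$, with strict inequality when $v_0\in W\neq V$.
\end{Def}

\begin{Lem}\label{lem:cut}
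Let $\nu,\nu'$ be quasistable twists and $\emptyset\ne W\subsetneq V$. Then some $a$ entering $W$ satisfies $\nu(a)+\nu'(\bar a)\ge0$.
\end{Lem}

\begin{proof}
One of $W$ and $W^c$ contains $v_0$, so
\[
0<b_\nu(W)+b_{\nu'}(W^c)=\sum_{a\to W}\big(\nu(a)+\nu'(\bar a)+1\big).\qedhere
\]
\end{proof}

\subsection{Twists on tropical curves}
A tropical curve with graph $\Gamma$ is given by edge lengths $\ell\in\R^E_{>0}$. For a twist $\nu$, define the cone
\[
C_\nu=\left\{(\ell,h)\in\R_{\ge0}^E\times\R^V;\ h(v_0)=0,\ \ \nabla h(a)\ge\nu(a)\ell(a)\text{ for all }a\right\},
\]
and let $K_\nu\subset\R^E_{\ge0}$ be its projection. The inequalities for $a$ and $\bar a$ together read
\begin{equation}\label{eq:sandwich}
\nu(a)\ell(a)\le\nabla h(a)\le-\nu(\bar a)\ell(a).
\end{equation}
They are equalities outside $\E_\nu$. Let $C_\nu^\circ\subset C_\nu$ be the subset where $\ell\in\R^E_{>0}$ and the inequalities on $\E_\nu$ are strict; equivalently, where $\ell\in\R^E_{>0}$ and
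\begin{equation}\label{eq:floor}
\nu(a)=\lfloor\nabla h(a)/\ell(a)\rfloor\quad\text{for all }a.
\end{equation}
We call $\nu$ \emph{admissible} if it is quasistable and $C_\nu^\circ\ne\emptyset$. In that case $C_\nu^\circ$ is the relative interior of $C_\nu$, and it projects onto the relative interior of $K_\nu$.

\begin{Prop}\label{prop:exist}
For every $\ell\in\R^E_{>0}$ there are an admissible twist $\nu$ and $h\in\R^V$ with $(\ell,h)\in C^\circ_\nu$. There are finitely many admissible twists.
\end{Prop}

\begin{proof}
Let $q\col\R\to\R$ be the piecewise linear interpolation of $x^2/2$ at the integers. It is even, and its right derivative at $x$ is $\lfloor x\rfloor+\frac12$. Put
\[
F(h)=\sum_{v\in V}\big(D_0(v)-\mu(v)\big)h(v)+\sum_{e\in E}\ell(e)\,q\!\left(\frac{\nabla h(e)}{\ell(e)}\right),
\]
with either orientation on each $e$. Adding a constant to $h$ does not change $F$. On the hyperplane $h(v_0)=0$ the function $F$ grows quadratically, since $\Gamma$ is connected, so its minimizers there form a nonempty compact set. Choose one with $h(V)$ as small as possible, and define a twist $\nu$ by \eqref{eq:floor}. For $W\subset V$ and small $\epsilon>0$,
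\[
F(h+\epsilon\mathbf 1_W)=F(h)+\epsilon\,b_\nu(W).
\]
Hence $b_\nu(W)\ge0$. If $b_\nu(W)=0$ and $v_0\in W\ne V$, then $h-\epsilon\mathbf 1_{W^c}$ is a minimizer in the hyperplane with smaller sum, a contradiction. So $\nu$ is admissible.

Now let $\nu$ be any admissible twist and pick $(\ell,h)\in C^\circ_\nu$. If $\nu(a)<0$, then $a$ enters $W=\{v;\,h(v)\le h(a^+)\}$. Every oriented edge entering $W$ has $\nabla h<0$, hence $\nu\le-1$. So $0\le b_\nu(W)\le D_0(W)-\mu(W)+\nu(a)+\frac12$. This bounds $\nu$ from below in terms of $D_0$ and $\mu$, and $\nu(a)\le-\nu(\bar a)$ bounds it from above.
\end{proof}

\begin{Prop}\label{prop:unique}
Let $\nu$ and $\nu'$ be quasistable twists.
\begin{enumerate}
\item On $C_\nu$, the vector $h$ is a linear function of $\ell$ with integer coefficients.
\item If $(\ell,h)\in C_\nu$ and $(\ell,h')\in C_{\nu'}$, then $h=h'$. If moreover $(\ell,h)\in C_\nu^\circ$, then $\nu'\le\nu$.
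\end{enumerate}
\end{Prop}

\begin{proof}
(1) By Lemma \ref{lem:cut} with $\nu'=\nu$, every cut contains an edge outside $\E_\nu$. So there is a spanning tree disjoint from $\E_\nu$, and along it $\nabla h(a)=\nu(a)\ell(a)$.

(2) Let $W$ be the set where $h'-h$ is maximal. If $W\ne V$, the edge $a$ given by Lemma \ref{lem:cut} satisfies
\[
0\le\big(\nu(a)+\nu'(\bar a)\big)\ell(a)\le\nabla h(a)-\nabla h'(a)<0,
\]
which is absurd. Thus $h'-h$ is constant, and it vanishes at $v_0$. The last assertion follows from $\nu'(a)\ell(a)\le\nabla h(a)$ and \eqref{eq:floor}.
\end{proof}

\subsection{Twists and flows}\label{sec:flows}
We check that the cones $K_\nu$ are those of \cite{AP}. For $\E\subset E$, let $\Gamma^\E$ be the graph in which each edge of $\E$ is cut into two pieces by an \emph{exceptional} vertex. Extend $D_0$ and $\mu$ by zero. A \emph{pseudo-divisor} is a pair $(\E,D)$ with $D$ a divisor on $\Gamma^\E$ equal to $-1$ at the exceptional vertices. A \emph{flow} is an integer function $\phi$ on oriented edges with $\phi(\bar c)=-\phi(c)$, and $\div(\phi)(v)=\sum_{c^+=v}\phi(c)$. It is \emph{acyclic} if the edges with positive flow form no directed cycle once the edges with zero flow are contracted.

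In \cite{AP}, a pair $(\E,\phi)$ is called admissible if $\phi$ is an acyclic flow on $\Gamma^\E$ and $(\E,D_0+\div\phi)$ is a pseudo-divisor which is quasistable on $\Gamma^\E$. Consider the nonnegative edge lengths on $\Gamma^\E$ for which $\phi$ integrates to zero on every cycle, that is, for which $\phi$ is the slope of a function. The cone $K_{\Gamma,\E,\phi}\subset\R^E_{\ge0}$ is the set of lengths they induce on $\Gamma$.

Given a twist $\nu$, let $\phi_\nu$ be the flow on $\Gamma^{\E_\nu}$ with value $\nu(a)$ on the first (or only) piece of $a$, and so with value $-\nu(\bar a)$ on the last. Put $D_\nu=D_0+\div\phi_\nu$.

\begin{Lem}\label{lem:flows}
The rule $\nu\mapsto(\E_\nu,\phi_\nu)$ is a bijection from admissible twists to admissible pairs, and $K_\nu=K_{\Gamma,\E_\nu,\phi_\nu}$. The edge lengths of $\Gamma^{\E_\nu}$ are integral linear functions on $K_\nu$.
\end{Lem}

\begin{proof}
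The value of $\div\phi_\nu$ at the exceptional vertex of $a$ is $\nu(a)+\nu(\bar a)=-1$. So twists correspond bijectively to the pairs $(\E,\phi)$ for which $(\E,D_0+\div\phi)$ is a pseudo-divisor.

Let $U$ be a set of vertices of $\Gamma^{\E_\nu}$ and $W=U\cap V$. Since $\div(\phi_\nu)(U)$ is the total flow entering $U$, an edge by edge comparison gives
\[
D_\nu(U)-\mu(U)+\delta_U/2=b_\nu(W)+r,
\]
where $r$ counts the edges of $\Gamma^{\E_\nu}$ joining $W$ to exceptional vertices outside $U$. We have $r=0$ if $U$ contains all exceptional vertices, and $r>0$ if $W=V$ and $U$ is a proper subset. Hence $D_\nu$ is quasistable if and only if $\nu$ is.

A function with slopes $\phi_\nu$ increases along $a$ by $\nu(a)\ell(a)+u$, where $u$ is the length of the last piece of $a$ if $a$ is subdivided, and $u=0$ otherwise. By \eqref{eq:sandwich}, the points of $C_\nu$ are therefore the nonnegative lengths on $\Gamma^{\E_\nu}$ together with a function of slopes $\phi_\nu$ vanishing at $v_0$. This proves the equality of cones and, with Proposition \ref{prop:unique}(1), the last assertion.

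The points of $C^\circ_\nu$ are those where all these lengths are positive. If there is one, then $\phi_\nu$ is acyclic, as a function cannot increase around a cycle. Conversely, if $\phi_\nu$ is acyclic, there is a function on the vertices of $\Gamma^{\E_\nu}$ that is constant along zero flow and strictly increasing along positive flow. It has slopes $\phi_\nu$ for suitable positive lengths.
\end{proof}

\section{The tropical Abel map}\label{sec:trop}

\subsection{The fan of a graph}
Let $\Sigma_\Gamma=\Sigma_{\Gamma,D_0,\mu}$ be the set of all faces of the cones $K_\nu$ with $\nu$ quasistable.

\begin{Thm}\label{thm:fan}
The set $\Sigma_\Gamma$ is a finite rational fan with support $\R^E_{\ge0}$. Moreover:
\begin{enumerate}
\item the rule $\nu\mapsto K_\nu$ is a bijection from admissible twists to the cones meeting $\R^E_{>0}$;
\item if $\nu,\nu'$ are admissible, $K_\nu\subset K_{\nu'}$ and $\E_\nu=\E_{\nu'}$, then $\nu=\nu'$;
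\item for a specialization $\iota\col\Gamma\to\Gamma'$, the restriction of $\Sigma_\Gamma$ to $\R^{E(\Gamma')}$ is the fan $\Sigma_{\Gamma'}$ attached to $\iota_*D_0$, $\iota_*\mu$ and $\iota(v_0)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\nu,\nu'$ be quasistable. By \eqref{eq:sandwich}, for every integer $j$ the form $\nabla h(a)-j\ell(a)$ is either nonnegative on $C_\nu$ or nonpositive on $C_\nu$. So each inequality defining $C_{\nu'}$ cuts out a face of $C_\nu$, and $C_\nu\cap C_{\nu'}$ is a face of $C_\nu$. By Proposition \ref{prop:unique}, the projection $C_\nu\to K_\nu$ is an isomorphism taking this face onto $K_\nu\cap K_{\nu'}$. Thus any two of our cones meet in a common face.

By Proposition \ref{prop:exist}, the finitely many admissible cones cover $\R^E_{>0}$, hence also $\R^E_{\ge0}$. Every cone of $\Sigma_\Gamma$ has a relative interior point in one of them, and is then a face of it. So $\Sigma_\Gamma$ is a finite fan with the stated support.

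The relative interiors of the admissible cones already cover $\R^E_{>0}$, so no other cone meets $\R^E_{>0}$. If $\nu,\nu'$ are admissible and $K_\nu\subset K_{\nu'}$, then $\nu'\le\nu$ by Proposition \ref{prop:unique}(2). This gives the injectivity in (1). It also gives (2), because $\E_\nu=\E_{\nu'}$ means that $\nu(a)+\nu(\bar a)=\nu'(a)+\nu'(\bar a)$ for all $a$.

For (3), let $\nu'$ be the restriction to $\Gamma'$ of a quasistable twist $\nu$. It is quasistable, as $b_{\nu'}(W')=b_\nu(\iota^{-1}W')$. On $C_\nu$ the condition $\ell(a)=0$ forces $\nabla h(a)=0$, so $K_\nu\cap\R^{E(\Gamma')}=K_{\nu'}$. Hence the restriction of $\Sigma_\Gamma$ is a subfan of $\Sigma_{\Gamma'}$ with the same support, and the two are equal.
\end{proof}

By (1), (3) and Lemma \ref{lem:flows}, the cones of $\Sigma_\Gamma$ are exactly the cones $K_{\Gamma',\E,\phi}$ of the admissible pairs on the specializations of $\Gamma$. So $\Sigma_\Gamma$ is the fan of \cite[Theorem 3.9]{AP}.

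\begin{Exa}
Let $\Gamma$ have three edges $e_0,e_1,e_2$, oriented from $v_0$ to a second vertex $v_1$, and take $\mu=0$ and $D_0=(4,-4)$. A twist is quasistable when $\sum\nu(e_i)\ge3$ and $\sum\nu(\bar e_i)\ge-5$. Take $\nu(e_i)=1$ for all $i$ and $\E_\nu=\{e_0,e_1\}$. Then $h(v_1)=\ell(e_2)$, and \eqref{eq:sandwich} describes $K_\nu$ by $\ell(e_i)\le\ell(e_2)\le2\ell(e_i)$ for $i=0,1$. This is the cone over a quadrilateral found in \cite[Example 3.10]{AP}.
\end{Exa}

\subsection{The universal tropical Abel map}
We refer to \cite{ACP} for generalized cone complexes and for $M^\trop_{g,n+1}$. A \emph{universal polarization} $\mu$ of degree $d$ assigns a degree-$d$ polarization to each stable genus-$g$ graph with one leg, compatibly with specializations.

Let $\Gamma$ be a stable genus-$g$ graph with legs $0,\dots,n$, attached at vertices $v_0,\dots,v_n$. Forget all legs but the first. The stabilization $\st(\Gamma)$ is obtained by contracting some separating edges and then erasing some vertices of valence two. Its vertices are naturally vertices of $\Gamma$, and we extend $\mu$ to $\Gamma$ by zero. We take $D_0=m\omega_\Gamma+\sum a_iv_i$, where $\omega_\Gamma$ is the canonical divisor. These data are compatible with specializations. Let $M^\trop_{\A,\mu}$ be the complex obtained by gluing the fans $\Sigma_\Gamma$ along specializations.

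The universal tropical Jacobian $J^\trop_{\mu,g}$ of \cite{AP2} parametrizes stable one-pointed tropical curves with a quasistable divisor. It has a cone for each quasistable pseudo-divisor $(\E,D)$ on a stable graph $\Gamma'$ with one leg, namely the cone of edge lengths of $\Gamma'^{\E}$. The \emph{tropical Abel map} sends a curve in $M^\trop_{g,n+1}$ to its stabilization, equipped with the quasistable divisor that differs from the pushforward of $D_0$ by the divisor of a piecewise linear function with integer slopes.

\begin{Thm}\label{thm:trop}
The complex $M^\trop_{\A,\mu}$ is a subdivision of $M^\trop_{g,n+1}$, and the tropical Abel map $M^\trop_{\A,\mu}\to J^\trop_{\mu,g}$ is a morphism of generalized cone complexes.
\end{Thm}

\begin{proof}
The first assertion is Theorem \ref{thm:fan}. Let $\nu$ be an admissible twist on $\Gamma$. Separating edges are not in $\E_\nu$, by Lemma \ref{lem:cut}. Contracting those that disappear in $\st(\Gamma)$ turns $D_\nu$ into a quasistable divisor $D$ on a subdivision of $\st(\Gamma)$.

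Let $U$ be a string of consecutive vertices inside an edge of $\st(\Gamma)$. Then $\delta_U=2$, $\mu(U)=0$, and $U$ does not carry the leg. So \eqref{eq:qs} for $U$ and $U^c$ gives $D(U)\in\{0,-1\}$. Hence inside each edge $D$ vanishes except at one vertex at most, where it is $-1$. Erase the inner vertices where $D$ vanishes. Combinatorially this is a contraction, so we obtain a quasistable pseudo-divisor $(\E',D')$ on $\st(\Gamma)$.

The edge lengths of $\st(\Gamma)^{\E'}$ are sums of edge lengths of $\Gamma^{\E_\nu}$. By Lemma \ref{lem:flows} they define an integral linear map from $K_\nu$ to the cone of $(\E',D')$. At every point of $K_\nu$, after contracting the edges of length zero, the resulting divisor is quasistable. It is equivalent to the pushforward of $D_0$, because $\phi_\nu$ is the slope of a function. So this linear map is the tropical Abel map on $K_\nu$.
\end{proof}

\section{The resolution of the geometric Abel map}\label{sec:res}

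\subsection{Compactified Jacobians and torus orbits}
Let $X$ be a connected projective nodal curve with dual graph $\Gamma$, let $p_0$ be a smooth point on the component $X_{v_0}$, and let $\mu$ be a degree-$d$ polarization with rational values. For a torsion-free rank-$1$ sheaf $I$ and $W\subset V$, let $I_W$ be the restriction of $I$ to $X_W=\bigcup_{v\in W}X_v$ modulo torsion, and put $\deg I_W=\chi(I_W)-\chi(\O_{X_W})$. A sheaf $I$ of degree $d$ is \emph{quasistable} if
\[
\deg I_W-\mu(W)+\delta_W/2\ge0
\]
for all $W$, with strict inequality when $v_0\in W\ne V$. We use the following two facts.

\begin{itemize}
\item[(J1)] Let $\pi\col\X\to T$ be a family of nodal curves with a section through its smooth locus and a polarization. Flat families of quasistable sheaves are parametrized by an algebraic space $\ol{\J}_{\pi,\mu}$. It is proper over $T$, commutes with base change, and is a scheme \'etale locally on $T$ \cite[Theorems A and B]{Es}. For the universal curves over $\ol{\M}_{g,n+1}$ and $\ol{\M}_{g,1}$ one gets the Deligne--Mumford stacks $\ol{\J}_{\mu,g,n+1}$ and $\ol{\J}_{\mu,g}$ \cite[Theorems A and B]{Me}.
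\item[(J2)] Forgetting $p_1,\dots,p_n$ and pushing sheaves forward to the stabilization gives a morphism $\red\col\ol{\J}_{\mu,g,n+1}\to\ol{\J}_{\mu,g}$; see \cite[Theorem 4.1]{EP} and \cite[Section 4]{Me}. By definition, $\alpha_{\A,\mu}$ is the Abel section followed by $\red$.
\end{itemize}

Let $\rho\col\widetilde X\to X$ be the normalization. Label the two points over the node of an oriented edge $a$ as $q_a$ and $q_{\bar a}$, with $q_a$ on the component $a^+$. Fix an invertible sheaf $L$ on $X$ of multidegree $D_0$. For a twist $\nu$, let $P_\nu$ be the set of isomorphism classes of torsion-free rank-$1$ sheaves $I$ that fail to be invertible exactly at the nodes in $\E_\nu$ and satisfy
\begin{equation}\label{eq:P}
\rho^*I/\text{torsion}\;\cong\;\rho^*L\otimes\O_{\widetilde X}\Big(\sum_a\nu(a)q_a\Big).
\end{equation}

\begin{Lem}\label{lem:P}
If $\nu$ is quasistable, then $P_\nu$ is an affine locally closed subvariety of the compactified Jacobian of $X$.
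\end{Lem}

\begin{proof}
Let $f\col X'\to X$ be the normalization at the nodes in $\E_\nu$. The sheaves in $P_\nu$ are the sheaves $I=f_*N$, where $N$ is invertible on $X'$ and pulls back to the right-hand side of \eqref{eq:P}. If $r$ edges of $\E_\nu$ have both ends in $W$, then
\[
\deg I_W=D_0(W)+\sum_{a^+\in W}\nu(a)+r=D_0(W)+\sum_{a\to W}\nu(a).
\]
So $I$ has degree $d$ and $\deg I_W-\mu(W)+\delta_W/2=b_\nu(W)$. Hence $I$ is quasistable.

The torus $H=\ker(\Pic X\to\Pic\widetilde X)$ acts on the compactified Jacobian by tensor product. Two choices of $N$ differ only by gluing constants at the nodes of $X'$, hence by the pullback of an element of $H$. Thus $P_\nu$ is a single $H$-orbit. It is therefore locally closed and isomorphic to a quotient of $H$, which is a torus.
\end{proof}

\subsection{Resolving the local Abel map}
Let $T$ be a smooth variety with a closed point $0$. Let $\pi\col\X\to T$ be a family as in (J1) with fiber $X$ over $0$, and let $\L$ be an invertible sheaf on $\X$ restricting to $L$. Suppose that we are given a smooth morphism $(t_e)_{e\in E}\col T\to\mathbb A^E$, taking $0$ to the origin, such that $\X$ has formal equation $xy=t_e$ at the node $e$ of $X$, and such that $\pi$ is smooth over $T^\circ=\{\prod t_e\ne0\}$. The sheaf $\L$ defines a section $\alpha_\L\col T^\circ\to\ol{\J}_{\pi,\mu}$.

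Let $\TV(\Sigma)$ be the toric variety of $\Sigma=\Sigma_{\Gamma,D_0,\mu}$, and put
\[
T_\Sigma=T\times_{\mathbb A^E}\TV(\Sigma).
\]
It is proper over $T$, since $\Sigma$ has support $\R^E_{\ge0}$. It is smooth over $\TV(\Sigma)$, so it is a normal variety containing $T^\circ$ as a dense open subset.

\begin{Thm}\label{thm:local}
After replacing $T$ by an \'etale neighborhood of $0$, the map $\alpha_\L$ extends to a finite morphism $T_\Sigma\to\ol{\J}_{\pi,\mu}$. This morphism is the normalization of the closure of $\alpha_\L(T^\circ)$.
\end{Thm}

The proof rests on one computation on a surface.

\begin{Lem}\label{lem:arc}
Let $\Y\to\Spec k[[z]]$ be a family of nodal curves with special fiber $X$, smooth generic fiber, and formal equation $xy=z^{\ell(e)}$ at each node $e$. Let $h\in\Z^V$ and define $\nu$ by \eqref{eq:floor}. Then the sheaf $\I=\O_\Y(-\sum h(v)X_v)$ on the normal surface $\Y$ is flat over $k[[z]]$, and $L\otimes\I|_X$ belongs to $P_\nu$.
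\end{Lem}

\begin{proof}
The sheaf $\I$ has no $z$-torsion, so it is flat. Along $X_v$, away from the nodes, it is freely generated by $z^{h(v)}$.

Consider the node of an oriented edge $a$, with $x$ the coordinate at $q_a$ and $y$ the coordinate at $q_{\bar a}$. After completion, $\I$ is the sheaf of an invariant divisor on the toric surface $xy=z^{\ell(a)}$, so it is topologically spanned by the Laurent monomials $z^ix^j$ that it contains \cite[Proposition 4.3.3]{CLS}. Such a monomial has order $i$ along the branch of $q_a$ and order $i+j\ell(a)$ along the other branch. So it lies in $\I$ exactly when
\[
i\ge\max\{h(a^+),\ h(a^-)-j\ell(a)\}.
\]
The maximum is the first term for $j\ge-\nu(a)$ and the second for $j\le\nu(\bar a)$, and these two ranges cover $\Z$. Hence the completed stalk has a topological $k[[z]]$-basis formed by the monomials $x^rg_a$ and $y^rg_{\bar a}$ with $r\ge0$, where
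\[
g_a=z^{h(a^+)}x^{-\nu(a)},\qquad g_{\bar a}=z^{h(a^-)}y^{-\nu(\bar a)}.
\]

If the edge is not in $\E_\nu$, then $g_a=g_{\bar a}$ and $\I$ is free at the node. Otherwise the listed monomials are distinct, and
\[
y\,g_a=z^{\nabla h(a)-\nu(a)\ell(a)}g_{\bar a},\qquad x\,g_{\bar a}=z^{\nabla h(\bar a)-\nu(\bar a)\ell(a)}g_a,
\]
with both exponents positive. Modulo $z$ we then get $k[[x]]g_a\oplus k[[y]]g_{\bar a}$, which is torsion-free of rank $1$ and not invertible.

In both cases $g_a$ generates $\rho^*(\I|_X)/\text{torsion}$ at $q_a$. So the rational section $z^{h(a^+)}=x^{\nu(a)}g_a$ has order $\nu(a)$ at $q_a$. It has no zeros or poles away from the nodes, which gives \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By (J1) we may assume that $\ol{\J}=\ol{\J}_{\pi,\mu}$ is a scheme. Let $G\subset T_\Sigma\times_T\ol{\J}$ be the closure of the graph of $\alpha_\L$, with its reduced structure. It is a variety, proper over $T$. Let $G_0$ be its fiber over $0$, and let $f_1\col G\to T_\Sigma$ and $f_2\col G\to\ol{\J}$ be the projections.

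By Theorem \ref{thm:fan}(1) and the orbit-cone correspondence \cite[Theorem 3.2.6]{CLS}, the fiber of $T_\Sigma$ over $0$ is the disjoint union of the torus orbits $O_\nu$ of the cones $K_\nu$, with $\nu$ admissible. We claim that, on closed points,
\begin{equation}\label{eq:key}
G_0\subset\bigcup_{\nu\text{ admissible}}O_\nu\times P_\nu.
\end{equation}

Let $(s,I)\in G_0$. Since $T^\circ$ is dense in $G$, there is an arc $\Spec k[[z]]\to G$ with closed point at $(s,I)$ and generic point over $T^\circ$. Let $\ell(e)\in\Z_{>0}$ be the order of $t_e$ on the arc. Proposition \ref{prop:exist} gives an admissible $\nu$ and $h$ with $(\ell,h)\in C_\nu^\circ$, and $h\in\Z^V$ by Proposition \ref{prop:unique}(1). As $\ell$ lies in the relative interior of $K_\nu$, we have $s\in O_\nu$.

The pullback $\Y$ of $\X$ to the arc is as in Lemma \ref{lem:arc}, after absorbing a unit in $x$ at each node. By Lemmas \ref{lem:P} and \ref{lem:arc}, the sheaf $\L|_\Y\otimes\I$ is a flat family of quasistable sheaves whose special fiber is in $P_\nu$. It agrees with $\L$ on the generic fiber. Since $\ol{\J}$ is separated over $T$, its special fiber is $I$. This proves \eqref{eq:key}.

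\emph{The fibers of $f_1$ in $G_0$ are finite.} The fiber over $s\in O_\nu$ is complete. By \eqref{eq:key} it lies in $\{s\}\times P_\nu$, which is affine.

\emph{The fibers of $f_2$ in $G_0$ are finite.} Let $Z$ be an irreducible component of the fiber over $I$, viewed as a complete subvariety of $T_\Sigma$. Let $O_\nu$ be the orbit containing its generic point, and suppose that $Z$ meets $O_{\nu'}$. Then $O_{\nu'}\subset\ol{O_\nu}$, that is, $K_\nu\subset K_{\nu'}$. By \eqref{eq:key}, both $\E_\nu$ and $\E_{\nu'}$ equal the set of nodes where $I$ is not invertible. So $\nu=\nu'$ by Theorem \ref{thm:fan}(2). Hence $Z$ lies in the affine variety $O_\nu$, and is a point.

The locus in $G$ where $f_1$ or $f_2$ is not quasi-finite is closed and misses $G_0$. Remove from $T$ its image, which is closed. Now $f_1$ and $f_2$ are proper and quasi-finite, hence finite. Since $f_1$ is birational and $T_\Sigma$ is normal, $f_1$ is an isomorphism by Zariski's main theorem. So $f_2\circ f_1^{-1}$ is a finite extension of $\alpha_\L$. It is birational onto the closure of $\alpha_\L(T^\circ)$, because $\alpha_\L$ is a section. Its source is normal, so it is the normalization of this closure.
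\end{proof}

\subsection{Resolving the universal Abel map}
Every closed point $[X]$ of $\ol{\M}_{g,n+1}$ has an \'etale neighborhood $T$ as in the previous subsection. We take $\L=\omega_\pi^m(\sum a_i\Delta_i)$, where the $\Delta_i$ are the marked sections; its multidegree on $X$ is $m\omega_\Gamma+\sum a_iv_i$. The subdivision $M^\trop_{\A,\mu}$ defines a proper birational morphism
\[
\beta_{\A,\mu}\col\ol{\M}_{\A,\mu}\to\ol{\M}_{g,n+1},
\]
whose pullback to a small enough such $T$ is, by construction, $T_\Sigma\to T$.

\begin{Thm}\label{thm:global}
The stack $\ol{\M}_{\A,\mu}$ is the normalized closure of the Abel section in $\ol{\J}_{\mu,g,n+1}$. The resulting finite morphism $\ol{\M}_{\A,\mu}\to\ol{\J}_{\mu,g,n+1}$ is given \'etale locally by Theorem \ref{thm:local}. In particular, $\alpha_{\A,\mu}\circ\beta_{\A,\mu}$ extends to a morphism of Deligne--Mumford stacks $\ol{\M}_{\A,\mu}\to\ol{\J}_{\mu,g}$.
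\end{Thm}

\begin{proof}
Let $\mathcal N$ be the normalization of the closure of the image of $\M_{g,n+1}$ under the Abel section. Closure and normalization commute with \'etale base change. So Theorem \ref{thm:local} gives isomorphisms between $\ol{\M}_{\A,\mu}$ and $\mathcal N$ over the members of an \'etale cover of $\ol{\M}_{g,n+1}$, equal to the identity over $\M_{g,n+1}$. Both stacks are reduced, are representable and separated over $\ol{\M}_{g,n+1}$, and contain $\M_{g,n+1}$ as a dense open substack. Hence the isomorphisms agree on overlaps and descend. For the last assertion, compose with the morphism $\red$ of (J2).
\end{proof}

The local result \cite[Theorem 6.2]{AP} is stated over bases $\Spec A[[t_e]]_{e\in E}$, which include the complete local rings of $\ol{\M}_{g,n+1}$. That form follows by base change.

\begin{Cor}
In the setting of Theorem \ref{thm:local}, replace $T$ by the spectrum $S$ of a Noetherian local $k$-algebra with residue field $k$, and assume only that $S\to\mathbb A^E$ is flat. Then $\alpha_\L$ extends to a finite morphism $S_\Sigma\to\ol{\J}_{\pi,\mu}$. Whenever $S_\Sigma$ is normal, it is the normalization of the closure of $\alpha_\L(S^\circ)$.
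\end{Cor}

\begin{proof}
The stack of pointed nodal curves with an invertible sheaf is smooth, with normal crossings boundary. So over an \'etale neighborhood $S'$ of the closed point of $S$, our data are pulled back from a family over some $T$ for which the conclusion of Theorem \ref{thm:local} holds. The two systems of parameters $t_e$ agree up to units, and the torus action absorbs these units. Thus $S'_\Sigma\cong S'\times_TT_\Sigma$, and we get a finite extension over $S'$. By flatness $S^\circ$ is schematically dense in $S_\Sigma$, so the extension is unique and descends to $S$. The last assertion follows as in Theorem \ref{thm:local}.
\end{proof}

Normality holds for the complete local rings of $\ol{\M}_{g,n+1}$, since there $S\to\mathbb A^E$ is a regular morphism. It cannot be omitted in general, as $S_\Sigma=S$ when $X$ is smooth.

\section{Comparison with previous works}\label{sec:comparison}

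The theorems and the cones are due to Abreu and Pacini \cite{AP}, who extended a construction of Holmes \cite{H}. In \cite{AP} the morphism is produced by a sheaf. A divisor is attached to each ray of a cone, and the ideal of the union of these divisors is shown to be relatively torsion-free. This requires a classification of the rays, results on binomial ideals, and a formula for an intersection of symbolic powers \cite[Sections 4, 5 and 6.2]{AP}. Here all of that is replaced by Lemmas \ref{lem:P} and \ref{lem:arc}.

Our argument for the finiteness of $f_2$ is the one that ends the proof of \cite[Theorem 6.2]{AP}. What we add is that the same principle, applied to the torus orbits of the Jacobian and to the other projection, also proves that the morphism exists. Testing the extension of a rational map along arcs is a familiar technique; see for instance \cite{GG}. For Abel maps of one-parameter families, toric resolutions are obtained in \cite{AAP} by a different route, through a numerical criterion.

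The logarithmic treatments \cite{HMPPS,Mo} describe the modification, for generic polarizations, as a moduli space of piecewise linear functions on quasistable models, inside the space of \cite{MW}. One can also view a compactified Jacobian as a logarithmic modification of the logarithmic Picard group of \cite{MoW}, and pull this modification back along the Abel section; see the introduction of \cite{MMUV} and \cite[Section 2.1]{BMP}. That deduction is brief, but it rests on the construction of the logarithmic Picard group and on the comparison with the compactified Jacobian, and the difficulty lies in those results. The proof above needs neither, and treats degenerate polarizations at no extra cost. On the other hand, the earlier methods give information beyond the theorem which ours does not: local equations for the universal sheaf in \cite{AP}, and a functor of points in \cite{HMPPS}.

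Propositions \ref{prop:exist} and \ref{prop:unique} amount to the existence and uniqueness of quasistable representatives on tropical curves, proved in \cite[Theorem 5.6]{AP2}. The uniqueness argument is the usual maximum principle, as in \cite{ABKS}. Selecting a representative by minimizing an energy is in the spirit of the Voronoi decompositions of Oda and Seshadri \cite{OS} and of the characterization of reduced divisors by Baker and Shokrieh \cite{BS}. The rounded slopes \eqref{eq:floor} appear in the work of Amini and Esteves \cite{AE} on limits of invertible sheaves, and Lemma \ref{lem:arc} is a form of the standard computation of such limits.

\end{document}
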